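\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\calI}{\mathcal I}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calR}{\mathcal R}
\newcommand{\calK}{\mathcal K}
\newcommand{\frf}{\mathfrak f}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfz}{\mathsf z}
\newcommand{\sff}{\mathsf f}
\newcommand{\Dz}{\mathrm D_z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\AC}{\mathrm{AC}}
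\newcommand{\Jz}{\mathrm J_z}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Balanced Viscosity solutions for damage: a short proof]
{Balanced Viscosity solutions for rate-independent damage:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knees, Rossi and Zanini proved that the time-discrete viscous approximations of
a unidirectional damage model with $q$-Laplacian regularization converge, up to
subsequences, to a Balanced Viscosity solution when the viscosity and the ratio
of time step to viscosity vanish. We give a short proof of the whole theorem
under the same hypotheses. Each time step is an obstacle problem, and a
Lewy--Stampacchia inequality leads to one telescoping estimate that bounds both
the driving force in $L^2$ and the length of the discrete trajectory in $H^1$.
We then pass to the limit in a Cauchy--Schwarz equality along a single
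parameterization, and read off the energy balance and the optimal jump
transitions from the limit curve. Beyond textbook analysis, only the classical
$W^{1,p}$-theory of linear elasticity is used.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let an elastic body occupy a domain $\Omega\subset\R^3$. This note concerns the
following rate-independent system for its displacement $u$ and its damage
variable $z$:
\begin{subequations}\label{system}
\begin{alignat}{2}
&-\Div\big(g(z)\bbC\varepsilon(u+u_D)\big)=\ell
 &\qquad&\text{in }\Omega\times(0,T),\\
&\partial\calR_1(z_t)+A_qz+f'(z)
 +\tfrac12g'(z)\,\bbC\varepsilon(u+u_D):\varepsilon(u+u_D)\ni0
 &&\text{in }\Omega\times(0,T).
\end{alignat}
\end{subequations}
Here $\varepsilon(\cdot)$ is the symmetric gradient, $u_D$ is a Dirichlet datum,
$A_qz=-\Div((1+|\nabla z|^2)^{(q-2)/2}\nabla z)$ with $q>3$, and
\[
\calR_1(v)=\begin{cases}\|v\|_{L^1(\Omega)}&\text{if }v\le0\text{ a.e.\ in }\Omega,\\
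+\infty&\text{otherwise.}\end{cases}
\]
The value $+\infty$ forbids healing. The energy is not convex, so solutions can
jump. One selects the jumps by replacing $\calR_1$ with
\[
\calR_\epsilon(v)=\calR_1(v)+\tfrac\epsilon2\|v\|_{L^2(\Omega)}^2
\]
and letting $\epsilon\downarrow0$.

This procedure, together with the arc-length parameterization of the viscous
trajectories, goes back to Efendiev and Mielke \cite{EM}. Mielke, Rossi and
Savar\'e \cite{MRS12,MRS16} described the limits in physical time, for finite
dissipation potentials, and called them \emph{Balanced Viscosity} solutions.
Parameterized solutions for damage and phase-field fracture were constructed in
\cite{KRZ13,KRZ15,Negri,Almi,Sievers}, among other works. For system
\eqref{system}, Knees, Rossi and Zanini \cite[Thm.~5.7]{KRZ} proved that the
implicit Euler scheme with step $\tau$ and viscosity $\epsilon$ converges, along
subsequences, to a Balanced Viscosity solution as $\epsilon\to0$ and
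$\tau/\epsilon\to0$. They also showed that its jumps are bridged by optimal
transitions of finite total length in $H^1(\Omega)$.

We reprove this result, which is Theorem~\ref{thm:main} below. No statement from
\cite{KRZ}, from its predecessors, or from the abstract theory is used. The proof
in \cite{KRZ} is the only other one we know of, and we simplify it in three
places.

\begin{description}
\item[\textbf{Regularity}]
The argument of \cite{KRZ} rests on quantitative $W^{1,p}$- and $H^2$-estimates
for $u$, and on the fractional regularity theory of \cite{Savare} for $z$. We
need only the isomorphism theorem quoted in the Appendix. Its constants are
uniform because the coefficients range in a compact set. Compactness for $z$
comes from the strong monotonicity of $A_q$.

\item[\textbf{A priori estimates}]
The central bounds are those for $A_qz$ in $L^2(\Omega)$ and for the
$H^1(\Omega)$-length of the discrete trajectories. In \cite{KRZ} the length is
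bounded with a special discrete Gronwall lemma. The bound for $A_qz$ requires
smoothing $\calR_1$, repeating all estimates for the smoothed scheme, removing
the smoothing, and identifying the limit by a uniqueness result. We obtain both
bounds by summing one inequality, \eqref{telescope}, for the original scheme.

\item[\textbf{Passage to the limit}]
In \cite{KRZ} this step uses a discrete energy inequality, the existence of
minimizers and a lower semicontinuity result for the jump cost, a chain rule for
$\BV$ curves, and limits of dissipation measures. None of these is needed here.
We parameterize once, by $H^1(\Omega)$-arc length. The forces then converge
strongly in $H^1(\Omega)^*$ and the velocities weakly in $H^1(\Omega)$, so their
pairing converges. The optimal transitions are the pieces of the limit curve on
which time stands still, and monotonicity in time makes the return to physical
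time elementary.
\end{description}

Several ingredients are borrowed. Lemma~\ref{l:LS} is a version of the
inequality of Lewy and Stampacchia \cite{LS}, proved by the familiar device of
truncating test functions near the contact set. Akagi and Kimura \cite{AK} used
this inequality in the time discretization of unidirectional equations with
linear principal part; see \cite{AS} for a rate-independent version. The division
by the norm of the increment, which makes the length estimate telescope, is taken
from Knees \cite[Prop.~2.3]{Knees}; see also \cite{MZ}. In those two papers the
dissipation potential is finite, so the unbounded constraint force that
Lemma~\ref{l:LS} controls does not occur. The chain rule for the convex part of
the energy follows Brezis \cite[Lemme~3.3]{Brezis}. The idea of deriving Balanced
Viscosity solutions from parameterized ones is due to \cite{MRS12,MRS16}. Our
contribution is to combine these tools into a direct proof.

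Section~\ref{s:energy} treats the reduced energy and Section~\ref{s:discrete} the
discrete estimates. The solution concept and the theorem are stated in
Section~\ref{s:BV}, and the limit is taken in Section~\ref{s:proofs}.

\begin{notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $(\cdot,\cdot)$ for the
scalar product of $L^2(\Omega)$. We set
$\|v\|_{H^1}^2=\|v\|_2^2+\|\nabla v\|_2^2$ and $h^\pm=\max\{\pm h,0\}$, and
$W^{-1,p}$ is the dual of $W_0^{1,p'}$. The constants $c,C>0$ may change from line
to line and never depend on $\tau$ or $\epsilon$.
\end{notation}

\section{\bf Preliminaries on the reduced energy}\label{s:energy}

\subsection{Setup}
The following hypotheses are those of \cite{KRZ}. They are in force throughout.

\begin{assumption}[Domain]\label{a:domain}
The domain $\Omega\subset\R^3$ is bounded and of class $\mathrm C^{1,1}$.
\end{assumption}

\begin{assumption}[Constitutive functions]\label{a:energy}
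We have $q>3$ and $f,g\in\mathrm C^2(\R)$, with $g'$ and $g''$ bounded. There are
positive constants such that $f(x)\ge K_1|x|-K_2$ and
$\gamma_1\le g(x)\le\gamma_2$ on $\R$. The tensor field $\bbC$ is Lipschitz on
$\overline\Omega$, and it is symmetric and uniformly positive definite on
$\R^{3\times3}_{\rm sym}$.
\end{assumption}

\begin{assumption}[Loading]\label{a:load}
The data satisfy
\begin{align*}
\ell&\in L^\infty(0,T;L^2(\Omega;\R^3))\cap\mathrm C^{1,1}([0,T];W^{-1,3}(\Omega;\R^3)),\\
u_D&\in L^\infty(0,T;H^2(\Omega;\R^3))\cap\mathrm C^1([0,T];W^{1,3}(\Omega;\R^3)).
\end{align*}
\end{assumption}

Let $\mathcal U=H_0^1(\Omega;\R^3)$ and $\calZ=W^{1,q}(\Omega)$. The space $\calZ$
embeds compactly in $\mathrm C^0(\overline\Omega)$ and densely in $L^2(\Omega)$,
and we regard $L^2(\Omega)$ as a subspace of $\calZ^*$. The stored energy is
\begin{gather*}
\mathcal E(t,u,z)=\calI_q(z)+\int_\Omega f(z)+\tfrac12g(z)\,
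\bbC\varepsilon(u+u_D(t)):\varepsilon(u+u_D(t))\dd x-\langle\ell(t),u\rangle,\\
\text{where}\quad \calI_q(z)=\frac1q\int_\Omega(1+|\nabla z|^2)^{q/2}\dd x .
\end{gather*}
The \emph{reduced energy} is $\calI(t,z)=\min_{u\in\mathcal U}\mathcal E(t,u,z)$,
and $\widetilde\calI=\calI-\calI_q$ is its lower order part.

The functional $\calI_q$ is convex and of class $\mathrm C^1$ on $\calZ$. Its
derivative is given by
$\langle A_qz,w\rangle=\int_\Omega\alpha(\nabla z)\cdot\nabla w\dd x$, where
$\alpha(p)=(1+|p|^2)^{(q-2)/2}p$. Integrating
$\mathrm D\alpha(p)\ge\max\{1,|p|^{q-2}\}\,\mathrm{Id}$ along a segment gives
\begin{equation}\label{monotone}
(\alpha(p_1)-\alpha(p_2))\cdot(p_1-p_2)\ge
\max\{|p_1-p_2|^2,\ c\,|p_1-p_2|^q\}\qquad\text{for }p_1,p_2\in\R^3 .
\end{equation}

\subsection{Differentiability}
Let $u(t,z)$ be the minimizer of $\mathcal E(t,\cdot,z)$, and put
\[
e(t,z)=\varepsilon(u(t,z)+u_D(t)),\qquad
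F(t,z)=f'(z)+\tfrac12g'(z)\,\bbC e(t,z):e(t,z).
\]

\begin{lemma}\label{l:energy}
The functional $\calI$ belongs to $\mathrm C^1([0,T]\times\calZ)$, is bounded on
bounded sets, and satisfies
\begin{equation}\label{basic}
\Dz\calI(t,z)=A_qz+F(t,z),\qquad|\partial_t\calI(t,z)|\le C,\qquad
\calI(t,z)\ge c\|z\|_\calZ-C .
\end{equation}
For every $M>0$ there is $L>0$ such that, for $t_i\in[0,T]$ and
$\|z_i\|_\calZ\le M$,
\begin{equation}\label{Lip}
\|F(t_1,z_1)\|_2\le L,\qquad
\|F(t_1,z_1)-F(t_2,z_2)\|_2\le L\big(|t_1-t_2|+\|z_1-z_2\|_{H^1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Set $\mathcal L_zv=-\Div(g(z)\bbC\varepsilon(v))$. By Korn's inequality,
$\mathcal L_z:\mathcal U\to\mathcal U^*$ is invertible, and
\begin{equation}\label{umin}
u(t,z)=\mathcal L_z^{-1}\big(\ell(t)+\Div(g(z)\bbC\varepsilon(u_D(t)))\big)
\end{equation}
is bounded in $\mathcal U$ independently of $(t,z)$. Since
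$\calZ\subset\mathrm C^0(\overline\Omega)$, the maps $\mathcal E$ and $u$ are of
class $\mathrm C^1$, and so is $\calI$. The derivative $\mathrm D_u\mathcal E$
vanishes at $u(t,z)$. Hence the partial derivatives of $\calI$ are those of
$\mathcal E$, namely $\Dz\calI=A_qz+F$ and
\[
\partial_t\calI(t,z)=\int_\Omega g(z)\,\bbC e(t,z):\varepsilon(\dot u_D(t))\dd x
-\langle\dot\ell(t),u(t,z)\rangle .
\]
The bounds on $\calI$ and $\partial_t\calI$ follow from the bound on $u$, the
assumptions on $f$, and Poincar\'e's inequality.

Let $p\in\{3,6\}$. By Theorem~\ref{thm:elliptic},
$\mathcal L_z:W_0^{1,p}\to W^{-1,p}$ is an isomorphism for every
$z\in\mathrm C^0(\overline\Omega)$. This operator depends continuously on
$z\in\mathrm C^0(\overline\Omega)$ in the operator norm, and hence so does its
inverse. The inverses are therefore uniformly bounded on the relatively compact
set $\{\|z\|_\calZ\le M\}$. Moreover, $\ell(t)$ is bounded in
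$L^2\subset W^{-1,6}$ and $u_D(t)$ is bounded in $H^2\subset W^{1,6}$. By
continuity in the weaker norms, these bounds hold at every $t$. Thus \eqref{umin}
gives $\|e_i\|_6\le C$ for $e_i=e(t_i,z_i)$, with $C$ now depending on $M$. This
bounds $\|F\|_2$.

Subtracting the two equilibrium equations, we find
\[
-\Div\big(g(z_1)\bbC(e_1-e_2)\big)
=\ell(t_1)-\ell(t_2)+\Div\big((g(z_1)-g(z_2))\bbC e_2\big).
\]
The case $p=3$ and Assumption~\ref{a:load} give
$\|e_1-e_2\|_3\le C(|t_1-t_2|+\|z_1-z_2\|_6)$. By H\"older's inequality,
\[
\|F(t_1,z_1)-F(t_2,z_2)\|_2\le C(1+\|e_1\|_6^2)\|z_1-z_2\|_6
+C(\|e_1\|_6+\|e_2\|_6)\|e_1-e_2\|_3 ,
\]
and \eqref{Lip} follows from $H^1(\Omega)\subset L^6(\Omega)$.
\end{proof}

By the mean value theorem we also have, for $\|z_i\|_\calZ\le M$,
\begin{equation}\label{LipI}
|\widetilde\calI(t_1,z_1)-\widetilde\calI(t_2,z_2)|\le C|t_1-t_2|+L\|z_1-z_2\|_2 .
\end{equation}

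\subsection{Compactness and the chain rule}
We shall work with
\[
\xi(t,z)=\Dz\calI(t,z)-1,\qquad
\calK_M=\{z\in\calZ:\ \|z\|_\calZ\le M,\ A_qz\in L^2(\Omega),\ \|A_qz\|_2\le M\}.
\]
The shift by $1$ is convenient because the $L^2$-subdifferential of $\calR_1$ at
$0$ is $\partial\calR_1(0)=\{\omega\in L^2(\Omega):\omega\ge-1\}$. Hence, if
$A_qz\in L^2(\Omega)$,
\begin{equation}\label{dist}
\operatorname{dist}_{L^2}\big(-\Dz\calI(t,z),\partial\calR_1(0)\big)=\|\xi(t,z)^+\|_2,
\qquad
\calR_\epsilon^*(-\Dz\calI(t,z))=\tfrac1{2\epsilon}\|\xi(t,z)^+\|_2^2,
\end{equation}
where $\calR_\epsilon^*$ is the convex conjugate of $\calR_\epsilon$ in
$L^2(\Omega)$.

\begin{lemma}\label{l:closed}
Let $t_n\to t$, and let $z_n\in\calK_M$ converge to $z$ in $L^2(\Omega)$. Then
$z\in\calK_M$ and
\[
z_n\to z\ \text{ in }\calZ,\qquad
\xi(t_n,z_n)\weakto\xi(t,z)\ \text{ in }L^2(\Omega),\qquad
\|\xi(t,z)^+\|_2\le\liminf_{n\to\infty}\|\xi(t_n,z_n)^+\|_2 .
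\]
\end{lemma}

\begin{proof}
By \eqref{monotone}, $c\|\nabla(z_n-z_m)\|_q^q\le2M\|z_n-z_m\|_2$, so $z_n\to z$
in $\calZ$. Then $A_qz_n\to A_qz$ and $\xi(t_n,z_n)\to\xi(t,z)$ in $\calZ^*$. Both
sequences are bounded in $L^2(\Omega)$, so they converge weakly there. It remains
to note that $\|\cdot\|_2$ and $\|(\cdot)^+\|_2$ are convex and continuous, hence
weakly lower semicontinuous.
\end{proof}

\begin{lemma}[Chain rule]\label{l:chain}
Let $(\sft,\vartheta):[0,1]\to[0,T]\times\calK_M$ be absolutely continuous as a
curve in $\R\times L^2(\Omega)$. Then $\calI(\sft,\vartheta)$ is absolutely
continuous, and
\[
\calI(\sft,\vartheta)'=\partial_t\calI(\sft,\vartheta)\,\sft'
+(\Dz\calI(\sft,\vartheta),\vartheta')\qquad\text{a.e.\ in }(0,1).
\]
\end{lemma}

\begin{proof}
Convexity gives $\calI_q(y)-\calI_q(z)\ge(A_qz,y-z)$ for $y,z\in\calK_M$. So
$\calI_q$ is Lipschitz on $\calK_M$ for the $L^2$-distance, and
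$\calI_q(\vartheta)$ is absolutely continuous. Let $\vartheta$ and
$\calI_q(\vartheta)$ be differentiable at $s$. Take $z=\vartheta(s)$ and
$y=\vartheta(s+h)$, divide by $h$, and let $h\to0$ from either side. This yields
$\calI_q(\vartheta)'=(A_q\vartheta,\vartheta')$ at $s$.

By \eqref{LipI}, $\widetilde\calI(\sft,\vartheta)$ is absolutely continuous as
well. Its increment between $s$ and $s+h$ equals
\[
\partial_t\calI(P_h)\,(\sft(s+h)-\sft(s))+\big(F(P_h),\vartheta(s+h)-\vartheta(s)\big)
\]
for some $P_h$ on the segment between the two points of the curve. By
Lemma~\ref{l:closed}, $P_h\to(\sft(s),\vartheta(s))$ in $\R\times\calZ$. Dividing
by $h$, and using \eqref{Lip} and the continuity of $\partial_t\calI$, we obtain
the remaining terms.
\end{proof}

\section{\bf A priori estimates for the discrete scheme}\label{s:discrete}

Fix $\epsilon>0$ and $\tau=T/N$, and put $t_k=k\tau$. Given $z^0\in\calZ$, choose
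successively any
\begin{equation}\label{scheme}
z^k\in\operatorname*{Argmin}_{z\in\calZ}\Big\{\calI(t_k,z)
+\tau\calR_\epsilon\Big(\frac{z-z^{k-1}}\tau\Big)\Big\},\qquad k=1,\dots,N.
\end{equation}
Minimizers exist: the functional is coercive by \eqref{basic}, and it is weakly
lower semicontinuous by \eqref{LipI} and the convexity of the other terms. We
write
\[
d_k=z^{k-1}-z^k\ge0,\qquad\xi_k=\xi(t_k,z^k),\qquad
\eta_k=A_qz^{k-1}+F(t_k,z^k)-1 .
\]

\begin{lemma}[Lewy--Stampacchia inequality]\label{l:LS}
If $A_qz^{k-1}\in L^2(\Omega)$, then $A_qz^k\in L^2(\Omega)$ and
\begin{equation}\label{LS}
\xi_k^+=\frac\epsilon\tau\,d_k,\qquad\xi_k^-\le\eta_k^-\qquad\text{a.e.\ in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Put $d=d_k$ and $\mu=\xi_k-\frac\epsilon\tau d\in\calZ^*$. The function $z^k$
minimizes $\calI(t_k,z)-\int_\Omega z\dd x+\frac\epsilon{2\tau}\|z-z^{k-1}\|_2^2$
on the convex set $\{z\le z^{k-1}\}$. Therefore
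\begin{equation}\label{VI}
\langle\mu,w\rangle\ge0\qquad\text{for all }w\in\calZ\text{ with }w\le d .
\end{equation}
Let $0\le\varphi\in\calZ$ and $\varphi_j=(\varphi-jd)^+$ for $j\ge1$. The choices
$w=-\varphi$ and $w=\min\{\varphi/j,d\}=(\varphi-\varphi_j)/j$ in \eqref{VI} give
\[
0\ge\langle\mu,\varphi\rangle\ge\langle\mu,\varphi_j\rangle
=\int_\Omega\Big(\eta_k-\frac\epsilon\tau d\Big)\varphi_j\dd x
+\int_{\{\varphi>jd\}}\beta\cdot(\nabla\varphi-j\nabla d)\dd x,
\]
where $\beta=\alpha(\nabla z^k)-\alpha(\nabla z^{k-1})\in L^{q'}(\Omega;\R^3)$. By
\eqref{monotone}, the term $-j\beta\cdot\nabla d$ is nonnegative, and we drop it.
As $j\to\infty$, the sets $\{\varphi>jd\}$ decrease to a subset of $\{d=0\}$.
Almost everywhere on $\{d=0\}$ we have $\nabla d=0$, and hence $\beta=0$. Also,
$\varphi_j$ decreases to $\varphi\mathbf 1_{\{d=0\}}$. Dominated convergence gives
\[
\int_{\{d=0\}}\eta_k\varphi\dd x\le\langle\mu,\varphi\rangle\le0 .
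\]
Splitting an arbitrary $\varphi\in\calZ$ into $\varphi^+-\varphi^-$, we get
$|\langle\mu,\varphi\rangle|\le\|\eta_k\|_2\|\varphi\|_2$. Thus $\mu$, and with it
$A_qz^k$, lies in $L^2(\Omega)$. By density,
$\eta_k\mathbf 1_{\{d=0\}}\le\mu\le0$ a.e. In other words,
$\xi_k=\frac\epsilon\tau d$ on $\{d>0\}$ and $\eta_k\le\xi_k\le0$ on $\{d=0\}$.
\end{proof}

\begin{proposition}\label{p:apriori}
For every $B>0$ there is $M>0$, independent of $\tau$ and $\epsilon$, with the
following property. If $\|z^0\|_\calZ+\|\Dz\calI(0,z^0)\|_2\le B$, then for all $k$
\begin{equation}\label{apriori}
z^k\in\calK_M,\qquad\|\Dz\calI(t_k,z^k)\|_2\le M,\qquad
\sum_{j=1}^N\|d_j\|_{H^1}\le M,\qquad\|d_k\|_2\le M\frac\tau\epsilon .
\end{equation}
\end{proposition}

\begin{proof}
Comparing $z^k$ with $z^{k-1}$ in \eqref{scheme} and using \eqref{basic}, we get
$\calI(t_k,z^k)\le\calI(t_{k-1},z^{k-1})+C\tau$. Coercivity and $d_k\ge0$ then give
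\begin{equation}\label{energybound}
\max_k\|z^k\|_\calZ\le C,\qquad\sum_{k=1}^N\|d_k\|_1=\|z^0-z^N\|_1\le C .
\end{equation}
Let $L$ be the constant in \eqref{Lip} for this ball of $\calZ$. Then
\begin{equation}\label{eta}
\|\eta_k-\xi_{k-1}\|_2=\|F(t_k,z^k)-F(t_{k-1},z^{k-1})\|_2\le L(\tau+\|d_k\|_{H^1}).
\end{equation}
By induction, Lemma~\ref{l:LS} applies at every step. Since
$\xi_k-\eta_k=A_qz^k-A_qz^{k-1}$, relations \eqref{LS} and \eqref{monotone} yield
\[
\|\xi_k^+\|_2\|d_k\|_2=(\xi_k,d_k)\le(\eta_k,d_k)-\|\nabla d_k\|_2^2
\le\|\eta_k^+\|_2\|d_k\|_2-\|\nabla d_k\|_2^2 .
\]
Thus $\|\xi_k^+\|_2+Q_k\le\|\eta_k^+\|_2$, where
$Q_k=\|\nabla d_k\|_2^2/\|d_k\|_2$. If $d_k=0$, this holds with $Q_k=0$, because
then $\xi_k^+=0$. We add the inequality $\|\xi_k^-\|_2\le\|\eta_k^-\|_2$ from
\eqref{LS} and use \eqref{eta}. With $Y_k=\|\xi_k^+\|_2+\|\xi_k^-\|_2$, the result is
\[
Y_k+Q_k\le Y_{k-1}+2L(\tau+\|d_k\|_{H^1}).
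\]
Let $\kappa=2L+1$. Young's inequality and Ehrling's lemma for
$H^1(\Omega)\Subset L^2(\Omega)\subset L^1(\Omega)$ give
\[
2\kappa\|d_k\|_{H^1}\le Q_k+(1+\kappa^2)\|d_k\|_2
\le Q_k+\kappa\|d_k\|_{H^1}+C\|d_k\|_1 .
\]
The last two displays combine to
\begin{equation}\label{telescope}
Y_k+\|d_k\|_{H^1}\le Y_{k-1}+2L\tau+C\|d_k\|_1 .
\end{equation}
Summing and using \eqref{energybound}, we bound $\max_kY_k$ and
$\sum_k\|d_k\|_{H^1}$. This proves \eqref{apriori}, since $\|\xi_k\|_2\le Y_k$,
$\|F(t_k,z^k)\|_2\le L$ and $\|d_k\|_2\le\frac\tau\epsilon Y_k$.
\end{proof}

Let $\widehat z_{\tau,\epsilon}$ be the piecewise affine interpolant of the values
$z^k$ at the nodes $t_k$. Let $\overline t_\tau(t)$ be the smallest node that is
$\ge t$, and put
\[
\overline z_{\tau,\epsilon}=\widehat z_{\tau,\epsilon}\circ\overline t_\tau,\qquad
\overline\xi_{\tau,\epsilon}=\xi(\overline t_\tau,\overline z_{\tau,\epsilon}).
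\]
If $A_qz^0\in L^2(\Omega)$, then \eqref{LS} and \eqref{dist} show that, a.e.\ in
$(0,T)$,
\begin{gather}
(\overline\xi_{\tau,\epsilon})^+=-\epsilon\,\widehat z_{\tau,\epsilon}',\label{flow}\\
\calR_\epsilon(\widehat z_{\tau,\epsilon}')
+\calR_\epsilon^*(-\Dz\calI(\overline t_\tau,\overline z_{\tau,\epsilon}))
=\|\widehat z_{\tau,\epsilon}'\|_1+\epsilon\|\widehat z_{\tau,\epsilon}'\|_2^2
=-(1+\overline\xi_{\tau,\epsilon},\widehat z_{\tau,\epsilon}').\label{Fenchel}
\end{gather}

\section{\bf Balanced Viscosity solutions of the damage system}\label{s:BV}

\subsection{The solution concept}
We recall the definitions of \cite[Sec.~5.1]{KRZ}, written with the help of
\eqref{dist}. Let $z\in\calZ$ with $\Dz\calI(t,z)\in L^2(\Omega)$. We call $z$
\emph{stable at time $t$} if $-\Dz\calI(t,z)\in\partial\calR_1(0)$, that is, if
$\xi(t,z)^+=0$. For $v\in L^2(\Omega)$ we set
\[
\frf_t(z,v)=\calR_1(v)+\|v\|_2\,\|\xi(t,z)^+\|_2 .
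\]

\begin{definition}[Transitions and their cost]\label{d:cost}
Let $t\in[0,T]$, $\varrho>0$ and $y_0,y_1\in\calZ$. The set
$\mathcal T_t^\varrho(y_0,y_1)$ consists of the curves
$\vartheta\in\AC([0,1];L^2(\Omega))$ from $y_0$ to $y_1$ with
\[
\|\vartheta\|_{L^\infty(0,1;\calZ)}+\|\vartheta'\|_{L^1(0,1;L^2(\Omega))}
+\|\Dz\calI(t,\vartheta)\|_{L^\infty(0,1;L^2(\Omega))}\le\varrho .
\]
The \emph{jump cost} is
\[
\Delta_\frf^\varrho(t;y_0,y_1)=\inf\Big\{\int_0^1\frf_t(\vartheta,\vartheta')\dd r:\
\vartheta\in\mathcal T_t^\varrho(y_0,y_1)\Big\}.
\]
A curve $\vartheta\in\mathcal T_t^\varrho(y_0,y_1)$ is \emph{optimal}, written
$\vartheta\in\mathcal O_t^\varrho(y_0,y_1)$, if for almost all $s\in(0,1)$
\[
\calI(t,y_0)-\calI(t,y_1)=\Delta_\frf^\varrho(t;y_0,y_1)
=\int_0^1\frf_t(\vartheta,\vartheta')\dd r=\frf_t(\vartheta(s),\vartheta'(s)).
\]
\end{definition}

For $z\in\BV([0,T];L^2(\Omega))$, let $z(t_\pm)$ be the one-sided limits. We use
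the convention $z(0_-)=z(0)$ and $z(T_+)=z(T)$, also for scalar functions. The
jump set $\Jz$ is the countable set of times at which $z(t_-)$, $z(t)$ and
$z(t_+)$ do not all coincide. The variation $\Var_{\calR_1}(z;[0,t])$ is the
supremum of $\sum_i\calR_1(z(r_i)-z(r_{i-1}))$ over the partitions of $[0,t]$. In
the next definition, the cost $\calR_1$ of each jump is replaced by
$\Delta_\frf^\varrho$. All increments are taken forward in time.

\begin{definition}[Total variation]\label{d:var}
With $\delta^\varrho(r;y_0,y_1)=\Delta_\frf^\varrho(r;y_0,y_1)-\calR_1(y_1-y_0)$, set
\begin{align*}
\Var_\frf^\varrho(z;[0,t])=\Var_{\calR_1}(z;[0,t])
&+\sum_{r\in\Jz\cap(0,t]}\delta^\varrho(r;z(r_-),z(r))\\
&+\sum_{r\in\Jz\cap[0,t)}\delta^\varrho(r;z(r),z(r_+)).
\end{align*}
\end{definition}

\begin{definition}[Balanced Viscosity solution]\label{d:BV}
Let $z\in L^\infty(0,T;\calZ)\cap\BV([0,T];L^2(\Omega))$ satisfy $z(t)\in\calZ$
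and $\Dz\calI(t,z(t))\in L^2(\Omega)$ for every $t$. It is a \emph{Balanced
Viscosity solution} of \eqref{system} if, for some finite
\begin{equation}\label{threshold}
\varrho\ge\|z\|_{L^\infty(0,T;\calZ)\cap\BV([0,T];L^2(\Omega))}
+\|\Dz\calI(\cdot,z(\cdot))\|_{L^\infty(0,T;L^2(\Omega))},
\end{equation}
it satisfies the local stability condition and the energy balance
\begin{gather}
-\Dz\calI(t,z(t))\in\partial\calR_1(0)\qquad\text{for all }t\in[0,T]\setminus\Jz,
\label{S}\tag{$\mathrm S_{\rm loc}$}\\
\Var_\frf^\varrho(z;[0,t])+\calI(t,z(t))=\calI(0,z(0))
+\int_0^t\partial_t\calI(r,z(r))\dd r\qquad\text{for all }t\in[0,T].
\label{E}\tag{$\mathrm E_\frf$}
\end{gather}
\end{definition}

\subsection{The convergence theorem}

\begin{theorem}[Knees, Rossi, Zanini]\label{thm:main}
Let Assumptions \ref{a:domain}--\ref{a:load} hold, and let $z_0\in\calZ$ with
$A_qz_0\in L^2(\Omega)$. Let the scheme \eqref{scheme} start from data
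$z^0_{\tau,\epsilon}$ such that, as $\epsilon\to0$ and $\tau/\epsilon\to0$,
\begin{equation}\label{data}
z^0_{\tau,\epsilon}\to z_0\text{ in }\calZ,\qquad
\calI(0,z^0_{\tau,\epsilon})\to\calI(0,z_0),\qquad
\Dz\calI(0,z^0_{\tau,\epsilon})\weakto\Dz\calI(0,z_0)\text{ in }L^2(\Omega).
\end{equation}
Then there is $\bar\varrho>0$, depending only on the data (the initial data
included), with the following property. For every sequence $(\tau_n,\epsilon_n)$
with $\epsilon_n\to0$ and $\tau_n/\epsilon_n\to0$, there are a subsequence and a
Balanced Viscosity solution $z$ with $z(0)=z_0$ such that:
\begin{enumerate}
\item[\rm(i)] Conditions \eqref{threshold} and \eqref{E} hold with
$\varrho=\bar\varrho$, and for all $t\in[0,T]$
\[
\Var_\frf^{\bar\varrho}(z;[0,t])=\sup_{\varrho\ge\bar\varrho}\Var_\frf^\varrho(z;[0,t])
=\inf_{\varrho\ge\bar\varrho}\Var_\frf^\varrho(z;[0,t]).
\]
\item[\rm(ii)] For all $t\in[0,T]$,
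\begin{subequations}\label{conv}
\begin{gather}
\overline z_{\tau_n,\epsilon_n}(t),\ \widehat z_{\tau_n,\epsilon_n}(t)\to z(t)
\quad\text{in }\calZ,\label{conv-a}\\
\calI(t,\overline z_{\tau_n,\epsilon_n}(t)),\
\calI(t,\widehat z_{\tau_n,\epsilon_n}(t))\to\calI(t,z(t)),\label{conv-b}\\
\int_0^{\overline t_{\tau_n}(t)}\calR_{\epsilon_n}(\widehat z_{\tau_n,\epsilon_n}')
+\calR_{\epsilon_n}^*(-\Dz\calI(\overline t_{\tau_n},\overline z_{\tau_n,\epsilon_n}))\dd r
\to\Var_\frf^{\bar\varrho}(z;[0,t]).\label{conv-c}
\end{gather}
\end{subequations}
\item[\rm(iii)] The curve $z$ belongs to $\BV([0,T];H^1(\Omega))$. The limits
$z(t_-)$, for $t>0$, and $z(t_+)$, for $t<T$, are stable at time $t$. For $t\in\Jz$
there are transitions
\[
\vartheta_t\in\mathcal O_t^{\bar\varrho}(z(t_-),z(t_+))\cap\AC([0,1];H^1(\Omega))
\quad\text{with}\quad\sum_{t\in\Jz}\int_0^1\|\vartheta_t'\|_{H^1}\dd r<\infty .
\]
\end{enumerate}
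\end{theorem}

\begin{remark}[The times $0$ and $T$]
In \cite[Def.~5.6]{KRZ}, optimal transitions are introduced between stable
states. This is why (iii) includes the stability of all true one-sided limits. The
conventional values $z(0_-)$ and $z(T_+)$ have to be exempt from this requirement,
there as here, because they can be unstable.

For an example, let $\ell=0$, $u_D=0$, $f''\ge-1$, and $f(x)=x-x^2/2$ on $[-1,0]$.
The constant $-1$ is unstable, and it is an admissible initial datum. It also
occurs as a final value. Indeed, for $\tau<\epsilon$ the problems \eqref{scheme}
are strictly convex and are solved by the constants
$z^k=-(1-\tau/\epsilon)^{N-k}$. The limit is $z(t)=0$ for $t<T$, with $z(T)=-1$.
\end{remark}

\section{\bf Proofs}\label{s:proofs}

The proof turns on the case of equality in the Cauchy--Schwarz inequality
\begin{equation}\label{CS}
-(\omega,v)\le\|\omega^+\|_2\|v\|_2\qquad\text{for }\omega,v\in L^2(\Omega),\ v\le0 .
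\end{equation}
The inequality itself gives a lower bound for the jump cost.

\begin{lemma}\label{l:lower}
For all $t$, $\varrho$, $y_0$ and $y_1$ we have
$\Delta_\frf^\varrho(t;y_0,y_1)\ge\calI(t,y_0)-\calI(t,y_1)$.
\end{lemma}

\begin{proof}
Let $\vartheta\in\mathcal T_t^\varrho(y_0,y_1)$. By \eqref{Lip}, there is $M'$ such
that $\vartheta(r)\in\calK_{M'}$ for almost all $r$. By Lemma~\ref{l:closed}, this
holds for all $r$. Lemma~\ref{l:chain} and \eqref{CS} give
\[
-\calI(t,\vartheta)'=-(1+\xi(t,\vartheta),\vartheta')\le\frf_t(\vartheta,\vartheta')
\qquad\text{a.e.\ in }(0,1),
\]
the right-hand side being infinite unless $\vartheta'\le0$. Now integrate.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Weakly convergent sequences are bounded, so by \eqref{data}
\[
B=1+\limsup_{\epsilon,\,\tau/\epsilon\to0}
\big(\|z^0_{\tau,\epsilon}\|_\calZ+\|\Dz\calI(0,z^0_{\tau,\epsilon})\|_2\big)<\infty .
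\]
Let $M$ be the corresponding constant of Proposition~\ref{p:apriori}. Given
$(\tau_n,\epsilon_n)$, we discard finitely many terms so that \eqref{apriori} holds
for all $n$. We write $\widehat z_n,\overline z_n,\overline t_n,\overline\xi_n$ for
the interpolants.

\medskip\noindent\textbf{Step 0: Compactness.}
Let $S_n=T+\int_0^T\|\widehat z_n'\|_{H^1}\dd r\le T+M$, and define
\[
\sigma_n(t)=\frac1{S_n}\Big(t+\int_0^t\|\widehat z_n'\|_{H^1}\dd r\Big),\qquad
\sft_n=\sigma_n^{-1}:[0,1]\to[0,T],\qquad\sfz_n=\widehat z_n\circ\sft_n .
\]
Then $\sft_n'+\|\sfz_n'\|_{H^1}=S_n$ a.e., and $\sfz_n$ takes values in a fixed ball
of $\calZ$. By the theorems of Helly and Arzel\`a--Ascoli, along a subsequence,
\begin{gather*}
\sigma_n\to\sigma\ \text{ pointwise on }[0,T],\qquad
(\sft_n,\sfz_n)\to(\sft,\sfz)\ \text{ in }\mathrm C^0([0,1];\R\times L^2(\Omega)),\\
\sfz_n'\weakto\sfz'\ \text{ in }L^2(0,1;H^1(\Omega)).
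\end{gather*}
The functions $\sigma$ and $\sft$ are nondecreasing, and $(\sft,\sfz)$ is Lipschitz
with values in $\R\times H^1(\Omega)$. Moreover,
\begin{equation}\label{limitcurve}
\sigma(0)=0,\quad\sigma(T)=1,\quad\sft(\sigma(t))=t,\qquad
\sfz'\le0,\qquad\int_0^1\|\sfz'\|_{H^1}\dd s\le M .
\end{equation}

Let $s_n\to s$ in $[0,1]$ and $r_n=\sft_n(s_n)$. Then $\overline t_n(r_n)\to\sft(s)$,
and $\widehat z_n(r_n)\to\sfz(s)$ in $L^2(\Omega)$. The value $\widehat z_n(r_n)$ is
a convex combination of two consecutive nodal values, one of which is
$\overline z_n(r_n)$. By \eqref{apriori}, both lie in $\calK_M$, and their
$L^2$-distance is at most $M\tau_n/\epsilon_n\to0$. Lemma~\ref{l:closed} applies to
both and gives $\sfz(s)\in\calK_M$ together with
\begin{equation}\label{pointwise}
\overline z_n(r_n),\ \widehat z_n(r_n)\to\sfz(s)\ \text{ in }\calZ,\qquad
\overline\xi_n(r_n)\weakto\zeta(s):=\xi(\sft(s),\sfz(s))\ \text{ in }L^2(\Omega).
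\end{equation}
In particular $\|\Dz\calI(\sft(s),\sfz(s))\|_2\le M$ for all $s$. By the same lemma,
$\sfz$ is continuous in $\calZ$ and $\zeta$ is weakly continuous in $L^2(\Omega)$.

We define
\[
z=\sfz\circ\sigma .
\]
The choice $s_n=\sigma_n(t)$ in \eqref{pointwise} proves \eqref{conv-a}, and hence
\eqref{conv-b} and $z(0)=z_0$. The curve $z$ is nonincreasing, and its variation in
$H^1(\Omega)$ is at most $M$ by \eqref{limitcurve}. Its one-sided limits are
$z(t_\pm)=\sfz(\sigma(t_\pm))$. The right-hand side of \eqref{threshold} is at most
$C_0M$, with $C_0$ depending only on $\Omega$, $q$ and $T$. We fix
\[
\bar\varrho=\max\{3,C_0\}\,M .
\]

\medskip\noindent\textbf{Step 1: Local stability.}
By \eqref{pointwise}, Fatou's lemma, \eqref{flow} and \eqref{apriori},
\[
\int_0^T\|\xi(t,z(t))^+\|_2\dd t
\le\liminf_{n\to\infty}\ \epsilon_n\int_0^T\|\widehat z_n'\|_2\dd t=0 .
\]
So $z(t)$ is stable at almost every time $t$. Approach an arbitrary $t$ from the
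left or from the right through such times. Lemma~\ref{l:closed} shows that $z(t_-)$
is stable at time $t$ if $t>0$, and that $z(t_+)$ is stable at time $t$ if $t<T$.
This implies \eqref{S}.

\medskip\noindent\textbf{Step 2: The key identity.}
Put $\zeta_n=\overline\xi_n\circ\sft_n$. By \eqref{flow}, $\zeta_n^+$ is a positive
multiple of $-\sfz_n'$ at almost every $s$. Hence
\begin{equation}\label{discreteCS}
\|\zeta_n^+\|_2\|\sfz_n'\|_2=-(\zeta_n,\sfz_n')\qquad\text{a.e.\ in }(0,1).
\end{equation}
The functions $\zeta_n$ are uniformly bounded in $L^2(\Omega)$, and
$\zeta_n(s)\weakto\zeta(s)$ for each $s$ by \eqref{pointwise}. The embedding
$L^2(\Omega)\subset H^1(\Omega)^*$ is compact, so dominated convergence gives
$\zeta_n\to\zeta$ in $L^2(0,1;H^1(\Omega)^*)$. Consequently
\begin{equation}\label{pairing}
\int_0^b(\zeta_n,\sfz_n')\dd s\to\int_0^b(\zeta,\sfz')\dd s
\qquad\text{for all }b\in[0,1].
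\end{equation}
For the left-hand side of \eqref{discreteCS}, let $m=\|\zeta^+\|_2$ and
$m_n=\min\{\|\zeta_n^+\|_2,m\}$. By weak lower semicontinuity, $m_n\to m$ pointwise
and boundedly. So $m_n\sfz_n'\weakto m\sfz'$ in $L^2(0,1;L^2(\Omega))$, and
\eqref{discreteCS} and \eqref{pairing} yield
\[
\int_0^1\|\zeta^+\|_2\|\sfz'\|_2\dd s
\le\liminf_{n\to\infty}\int_0^1\|m_n\sfz_n'\|_2\dd s
\le-\int_0^1(\zeta,\sfz')\dd s .
\]
By \eqref{CS}, the opposite inequality holds between the two outer integrands. They
therefore coincide a.e. Adding $\calR_1(\sfz')=-(1,\sfz')$, we obtain
\begin{equation}\label{key}
\sff:=\frf_{\sft}(\sfz,\sfz')=-(1+\zeta,\sfz')=-(\Dz\calI(\sft,\sfz),\sfz')
\qquad\text{a.e.\ in }(0,1).
\end{equation}
By Lemma~\ref{l:chain}, it follows that for $0\le a\le b\le1$
\begin{equation}\label{parambalance}
\int_a^b\sff\dd s+\calI(\sft(b),\sfz(b))
=\calI(\sft(a),\sfz(a))+\int_a^b\partial_t\calI(\sft,\sfz)\,\sft'\dd s .
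\end{equation}

\medskip\noindent\textbf{Step 3: The cost of the jumps.}
The function $\sft$ is continuous and nondecreasing, and $\sft\circ\sigma$ is the
identity. Therefore
\begin{equation}\label{plateau}
\sft^{-1}(t)=[\sigma(t_-),\sigma(t_+)]\qquad\text{for all }t\in[0,T].
\end{equation}
Let $[a,b]\subset\sft^{-1}(t)$. Since $\bar\varrho\ge3M$, the curve
$r\mapsto\sfz(a+r(b-a))$ belongs to $\mathcal T_t^{\bar\varrho}(\sfz(a),\sfz(b))$. By
\eqref{parambalance}, it attains the lower bound of Lemma~\ref{l:lower}. Thus, for
every $\varrho\ge\bar\varrho$,
\begin{equation}\label{cost}
\Delta_\frf^\varrho(t;\sfz(a),\sfz(b))=\int_a^b\sff\dd s
=\calI(t,\sfz(a))-\calI(t,\sfz(b)).
\end{equation}
The functional $\calR_1$ is linear on nonpositive functions, so
$\calR_1(\sfz(b)-\sfz(a))=\int_a^b\calR_1(\sfz')\dd s$. Subtracting this from
\eqref{cost} gives
\begin{equation}\label{excess}
\delta^\varrho(t;\sfz(a),\sfz(b))=\int_a^b\|\zeta^+\|_2\|\sfz'\|_2\dd s .
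\end{equation}

\medskip\noindent\textbf{Step 4: The energy balance.}
By \eqref{plateau} and $\sfz'\le0$, we have $z(r_+)\le\sfz(s)\le z(r_-)$ whenever
$\sft(s)=r$. Together with \eqref{S}, this shows that
\begin{equation}\label{offjumps}
\sfz(s)=z(\sft(s))\quad\text{and}\quad\zeta(s)^+=0\qquad\text{if }\sft(s)\notin\Jz .
\end{equation}
Fix $t\in[0,T]$ and $\varrho\ge\bar\varrho$. Consider the intervals
$[\sigma(r_-),\sigma(r)]$ for $r\in\Jz\cap(0,t]$ and $[\sigma(r),\sigma(r_+)]$ for
$r\in\Jz\cap[0,t)$. Up to a countable set, they partition
$[0,\sigma(t)]\cap\sft^{-1}(\Jz)$. By \eqref{excess} and \eqref{offjumps}, the two
sums in Definition~\ref{d:var} add up to
$\int_0^{\sigma(t)}\|\zeta^+\|_2\|\sfz'\|_2\dd s$. By monotonicity,
\[
\Var_{\calR_1}(z;[0,t])=\calR_1(z(t)-z(0))=\int_0^{\sigma(t)}\calR_1(\sfz')\dd s .
\]
Hence
\begin{equation}\label{var}
\Var_\frf^\varrho(z;[0,t])=\int_0^{\sigma(t)}\sff\dd s
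\qquad\text{for all }\varrho\ge\bar\varrho .
\end{equation}
Since $\Jz$ is countable, $\sft'=0$ a.e.\ on $\sft^{-1}(\Jz)$. So \eqref{offjumps}
and the substitution $r=\sft(s)$ give
\[
\int_0^{\sigma(t)}\partial_t\calI(\sft,\sfz)\,\sft'\dd s
=\int_0^t\partial_t\calI(r,z(r))\dd r .
\]
Identity \eqref{parambalance} on $[0,\sigma(t)]$ is now exactly \eqref{E}. Thus $z$
is a Balanced Viscosity solution, and (i) follows from \eqref{var}.

\medskip\noindent\textbf{Step 5: Convergence of the dissipation.}
By \eqref{Fenchel}, the integrand in \eqref{conv-c} is
$-(1+\overline\xi_n,\widehat z_n')$. By \eqref{apriori}, its integral over
$(t,\overline t_n(t))$ is at most $M^2\tau_n/\epsilon_n\to0$. Its integral over
$(0,t)$ is
\[
-\int_0^{\sigma_n(t)}(1+\zeta_n,\sfz_n')\dd s\ \longrightarrow\
-\int_0^{\sigma(t)}(1+\zeta,\sfz')\dd s=\Var_\frf^{\bar\varrho}(z;[0,t]).
\]
The convergence follows from \eqref{pairing} and $\sfz_n'\weakto\sfz'$, because the
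integrands are uniformly bounded and $\sigma_n(t)\to\sigma(t)$. The equality is
\eqref{key} combined with \eqref{var}. This completes the proof of (ii).

\medskip\noindent\textbf{Step 6: Optimal transitions.}
Let $t\in\Jz$ and $[a,b]=\sft^{-1}(t)$, so that $\sfz(a)=z(t_-)$ and
$\sfz(b)=z(t_+)$. In view of \eqref{cost}, it remains to run through
$\sfz|_{[a,b]}$ with constant $\frf_t$-speed. By monotonicity $z(t_-)\ne z(t_+)$.
Since $\sff\ge\|\sfz'\|_1$, we have $\Lambda:=\int_a^b\sff\dd s>0$. Set
\[
\psi(s)=\frac1\Lambda\int_a^s\sff(\tilde s)\dd\tilde s .
\]
This map is Lipschitz and nondecreasing from $[a,b]$ onto $[0,1]$. It sends the
measure $\psi'\dd s$ to Lebesgue measure.

Again because $\sff\ge\|\sfz'\|_1$, we have $\sfz'=0$ a.e.\ on $\{\psi'=0\}$. This
has two consequences. First, $\sfz$ is constant on each level set of $\psi$, so
$\sfz=\vartheta_t\circ\psi$ on $[a,b]$ for a curve $\vartheta_t:[0,1]\to\calK_M$.
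Second, the measure $\|\sfz'\|_{H^1}\dd s$ is absolutely continuous with respect to
$\psi'\dd s$, so its image under $\psi$ has a density $h\in L^1(0,1)$. For $r_1<r_2$
we then have
\[
\|\vartheta_t(r_2)-\vartheta_t(r_1)\|_{H^1}
\le\int_{\psi^{-1}([r_1,r_2])}\|\sfz'\|_{H^1}\dd s=\int_{r_1}^{r_2}h\dd r .
\]
Hence $\vartheta_t\in\AC([0,1];H^1(\Omega))$, with length at most
$\int_a^b\|\sfz'\|_{H^1}\dd s$. The intervals $\sft^{-1}(t)$ are disjoint, so these
lengths sum to at most $M$. In particular,
$\vartheta_t\in\mathcal T_t^{\bar\varrho}(z(t_-),z(t_+))$.

Finally, $\sfz'=(\vartheta_t'\circ\psi)\,\psi'$ holds almost everywhere with respect
to $\psi'\dd s$. At such points, $1$-homogeneity gives
$\frf_t(\vartheta_t,\vartheta_t')\circ\psi=\sff/\psi'=\Lambda$. Thus
$\frf_t(\vartheta_t,\vartheta_t')=\Lambda$ a.e.\ in $(0,1)$, and $\vartheta_t$ is
optimal by \eqref{cost}. Together with Steps 0 and 1, this proves (iii).
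\end{proof}

\appendix
\section{The elliptic regularity result}

The following classical theorem was used in Lemma~\ref{l:energy}, with
$\mathbb A=g(z)\bbC$ and $p\in\{3,6\}$. See \cite[Thm.~3]{Valent}, which is also the
starting point of \cite{KRZ}, or the $L^p$-theory of coercive systems with
continuous coefficients in \cite{DM}.

\begin{theorem}\label{thm:elliptic}
Let $\Omega\subset\R^3$ be a bounded domain of class $\mathrm C^{1,1}$. Let
$\mathbb A$ be a continuous tensor field on $\overline\Omega$ that is symmetric and
positive definite on $\R^{3\times3}_{\rm sym}$ at each point. If $1<p<\infty$, then
$v\mapsto-\Div(\mathbb A\varepsilon(v))$ maps $W_0^{1,p}(\Omega;\R^3)$ isomorphically
onto $W^{-1,p}(\Omega;\R^3)$.
\end{theorem}

\begin{thebibliography}{MRS16}

\bibitem[AK19]{AK} G.~Akagi and M.~Kimura, \emph{Unidirectional evolution equations
of diffusion type}, J. Differential Equations 266 (2019), 1--43; arXiv:1501.01072.

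\bibitem[AS22]{AS} G.~Akagi and K.~Sato, \emph{Evolution equations with complete
irreversibility and energy conservation}, arXiv:2212.12174.

\bibitem[Alm19]{Almi} S.~Almi, \emph{Irreversibility and alternate minimization in
phase field fracture: a viscosity approach}, arXiv:1909.12092.

\bibitem[Bre73]{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et
semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem[DM95]{DM} G.~Dolzmann and S.~M\"uller, \emph{Estimates for Green's matrices
of elliptic systems by $L^p$ theory}, Manuscripta Math. 88 (1995), 261--273.

\bibitem[EM06]{EM} M.~Efendiev and A.~Mielke, \emph{On the rate-independent limit of
systems with dry friction and small viscosity}, J. Convex Anal. 13 (2006), 151--167.

\bibitem[Kne19]{Knees} D.~Knees, \emph{Convergence analysis of time-discretisation
schemes for rate-independent systems}, ESAIM Control Optim. Calc. Var. 25 (2019);
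arXiv:1712.06851.

\bibitem[KRZ13]{KRZ13} D.~Knees, R.~Rossi and C.~Zanini, \emph{A vanishing viscosity
approach to a rate-independent damage model}, Math. Models Methods Appl. Sci. 23
(2013), 565--616.

\bibitem[KRZ15]{KRZ15} D.~Knees, R.~Rossi and C.~Zanini, \emph{A quasilinear
differential inclusion for viscous and rate-independent damage systems in non-smooth
domains}, Nonlinear Anal. Real World Appl. 24 (2015), 126--162.

\bibitem[KRZ19]{KRZ} D.~Knees, R.~Rossi and C.~Zanini, \emph{Balanced Viscosity
solutions to a rate-independent system for damage}, European J. Appl. Math. 30
(2019), 117--175. Statement numbers refer to arXiv:1704.08849 (April 2017).

\bibitem[LS70]{LS} H.~Lewy and G.~Stampacchia, \emph{On the smoothness of
superharmonics which solve a minimum problem}, J. Analyse Math. 23 (1970), 227--236.

\bibitem[MRS12]{MRS12} A.~Mielke, R.~Rossi and G.~Savar\'e, \emph{BV solutions and
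viscosity approximations of rate-independent systems}, ESAIM Control Optim. Calc.
Var. 18 (2012), 36--80.

\bibitem[MRS16]{MRS16} A.~Mielke, R.~Rossi and G.~Savar\'e, \emph{Balanced Viscosity
(BV) solutions to infinite-dimensional rate-independent systems}, J. Eur. Math. Soc.
18 (2016), 2107--2165.

\bibitem[MZ14]{MZ} A.~Mielke and S.~Zelik, \emph{On the vanishing-viscosity limit in
parabolic systems with rate-independent dissipation terms}, Ann. Sc. Norm. Super.
Pisa Cl. Sci. (5) 13 (2014), 67--135.

\bibitem[Neg19]{Negri} M.~Negri, \emph{A unilateral $L^2$-gradient flow and its
quasi-static limit in phase-field fracture by an alternate minimizing movement},
Adv. Calc. Var. 12 (2019), 1--29.

\bibitem[Sav98]{Savare} G.~Savar\'e, \emph{Regularity results for elliptic equations
in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.

\bibitem[Sie21]{Sievers} M.~Sievers, \emph{Convergence analysis of a local
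stationarity scheme for rate-independent systems and application to damage},
arXiv:2104.14997.

\bibitem[Val78]{Valent} T.~Valent, \emph{Teoremi di esistenza e unicit\`a in
elastostatica finita}, Rend. Sem. Mat. Univ. Padova 60 (1978), 165--181.

\end{thebibliography}

\end{document}
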